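\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cI{\mathcal I}
\newcommand\cT{\mathcal T}
\newcommand\cU{\mathcal U}
\newcommand\E{\mathbb E}
\newcommand\eps{\varepsilon}
\newcommand\KG{\mathrm{KG}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{Robust Alon--Frankl--Lov\'asz theorems at every scale, and the stable Kneser conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Turevskii, Wang and Yan proved that the exact Alon--Frankl--Lov\'asz bound for monochromatic matchings holds in $r$-coloured $t$-graphs with minimum degree at least $(1-c)\binom{n-1}{t-1}$, for $n\ge n_0$ and unspecified $c(r,t)$ and $n_0(r,t)$. We show, without topology or regularity, that one can take $n_0=(r+t)^{O(1)}$ and $c=(r+t)^{-O(\min\{r,t\})}$. We deduce a version for all $n$, $r$ and $t$, in which a matching of size $m$ is forced even when each vertex misses $(m/t^{O(1)})^{t-1}$ edges. The best constant $c$ is therefore $\Theta_t(r^{1-t})$ for fixed $t$, and $t^{-\Theta(r)}$ for fixed $r\ge2$.

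We also study the hosts formed by stable sets. We disprove the conjecture of Ziegler and of Alon, Drewnowski and {\L}uczak on stable Kneser hypergraphs, and hence also Meunier's generalization of it. In contrast, we prove that Meunier's formula is correct for almost stable Kneser hypergraphs with arbitrary parameters. For $s$-stable $q$-uniform Kneser hypergraphs, it is correct whenever $s\le\lceil q/2\rceil$, and its error is at most one whenever $s\le q$.
\end{abstract}

\maketitle

\section{Introduction}

Ramsey numbers of matchings are among the few Ramsey numbers known exactly for every uniformity and every number of colours. They are given by the following theorem of Alon, Frankl and Lov\'asz~\cite{AFL}, whose proof is topological.

\begin{theorem}[Alon, Frankl and Lov\'asz]\label{thm:AFL}
Let $t\ge2$, $m_1\ge\dots\ge m_r\ge1$ and $n\ge tm_1+\sum_{i\ge2}(m_i-1)$. Every $r$-edge-colouring of $K_n^{(t)}$ has, for some $i$, a matching of size $m_i$ in colour $i$.
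\end{theorem}

Throughout the paper we put $L=t+r-1$. When all $m_i$ are equal, the theorem provides a monochromatic matching of size $\lfloor(n+r-1)/L\rfloor$, and this is sharp.

How many edges can be removed from the host before this conclusion fails? Gishboliner, Glock, Michaeli and Sgueglia~\cite{GGMS} obtained the bound up to $o(n)$ for almost complete and random hosts, and Keevash and Michaeli~\cite{KM} did so for all hosts without linear-sized $t$-partite holes. Liu, Turevskii, Wang and Yan~\cite[Theorem~1.2]{LTWY} obtained the \emph{exact} bound when $\delta(\cG)\ge(1-c)\binom{n-1}{t-1}$ and $n\ge n_0$, for some $c(r,t)>0$ and $n_0(r,t)$. Building on their method, Kan, Lu and Yuan~\cite{KLY} classified the extremal colourings of large complete hosts. In all these results $r$ and $t$ are fixed, and the two exact results rest on regularity and compactness. The authors of~\cite[Section~7.1]{LTWY} asked for quantitative bounds, and for a topology-free argument which allows $t$ to grow with $n$. Our main result provides both.

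\begin{theorem}[Robust AFL theorem with polynomial bounds]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $r\ge1$, $t\ge2$ and $n\ge L^C$, and let $\cG$ be a $t$-graph on $n$ vertices with
\[
\delta(\cG)\ge\bigl(1-L^{-C\min\{r,t\}}\bigr)\binom{n-1}{t-1}.
\]
Then every $r$-edge-colouring of $\cG$ has a monochromatic matching of size $\lfloor(n+r-1)/L\rfloor$.
\end{theorem}

The proof uses no topology, so it establishes the exact AFL bound by elementary means whenever $r+t\le n^{1/C}$. Combined with Theorem~\ref{thm:AFL}, it also removes the assumption that $n$ is large and the dependence on the number of colours. We write $\overline\cG$ for the complement of $\cG$, and $\Delta$ for maximum vertex degree.

\begin{theorem}[Robust AFL theorem for all parameters]\label{thm:all}
There is an absolute constant $C'$ such that Theorem~\ref{thm:AFL} remains true when $K_n^{(t)}$ is replaced by any $n$-vertex $t$-graph $\cG$ with
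\[
\Delta(\overline\cG)\le\bigl(m_1/t^{C'}\bigr)^{t-1}.
\]
\end{theorem}

The right-hand side cannot be raised to $(2m_1)^{t-1}$; see Proposition~\ref{prop:construction}. Let $c^*(r,t)$ be the supremum of the constants $c$ for which the theorem of~\cite{LTWY} holds. We do not find its exact value, but we determine how it decays in each variable.

\begin{corollary}\label{cor:order}
For fixed $t\ge2$ we have $c^*(r,t)=\Theta_t(r^{1-t})$. For fixed $r\ge2$ and $t\to\infty$ we have $c^*(r,t)=t^{-\Theta(r)}$.
\end{corollary}

\subsection{Stable Kneser hypergraphs}

A set $A\subseteq[n]$ is \emph{almost $s$-stable} if $|a-b|\ge s$ for all distinct $a,b\in A$. It is \emph{$s$-stable} if, in addition, $|a-b|\le n-s$ for all such pairs. The hypergraph $\KG^q(n,t)_{s\text{-stab}}$ has the $s$-stable $t$-sets as vertices and the collections of $q$ pairwise disjoint ones as edges. Define $\widetilde{\KG}^q(n,t)_{s\text{-stab}}$ in the same way from almost $s$-stable sets. For $q\ge2$ and $n\ge\max\{q,s\}t$, put
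\[
R=\left\lceil\frac{n-\max\{q,s\}(t-1)}{q-1}\right\rceil.
\]
Both hypergraphs are $R$-colourable~\cite{Meunier}. Schrijver~\cite{Schrijver} proved that $\chi(\KG^q(n,t)_{s\text{-stab}})=R$ when $s=q=2$. Ziegler~\cite{Ziegler} and Alon, Drewnowski and {\L}uczak~\cite{ADL} conjectured this equality for all $s=q$, and Meunier~\cite{Meunier} conjectured it for all $s$ and $q$.

Among the known cases are $s=q=2^a$~\cite{ADL}, $s=2$~\cite{Frick}, and prime powers $q>6s-6$~\cite{Frick}; see~\cite{Dan25} for further cases. (The conjecture refuted in~\cite{Dan22} is a different one, concerning arbitrary set systems.) The robust theorem of~\cite{LTWY} gives equality for fixed $t$ and large $n$ when $q\ge\gamma n$ and $s\le c(t,\gamma)q$. The almost stable version was solved for $s=2$ by Meunier~\cite{Meunier} and for $q=2$ by Chen~\cite{Chen}.

We settle the almost stable version completely. Write $\nu(\cF)$ for the matching number of a family $\cF$.

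\begin{theorem}\label{thm:path}
Let $q\ge1$, and let $\cF_1,\dots,\cF_r$ be families of non-empty subsets of $[n]$ with $\nu(\cF_i)\le q-1$. Then some almost $q$-stable set $A\subseteq[n]$ with
\[
|A|\ge\frac1q\Bigl(n-\sum_{i=1}^r\nu(\cF_i)\Bigr)
\]
contains no member of any $\cF_i$.
\end{theorem}

\begin{corollary}\label{cor:path}
For all $q\ge2$, $s,t\ge1$ and $n\ge\max\{q,s\}t$, we have $\chi(\widetilde{\KG}^q(n,t)_{s\text{-stab}})=R$.
\end{corollary}

On the cycle the formula holds in a wide range, with no restriction on $n$, but it fails in general.

\begin{theorem}\label{thm:cycle}
Let $q\ge2$, $1\le s\le q$ and $n\ge qt$, and let $q_0$ be the largest odd divisor of $q$.
\begin{enumerate}
\item[(i)] The chromatic number of $\KG^q(n,t)_{s\text{-stab}}$ is $R-1$ or $R$.
\item[(ii)] It equals $R$ if $s\le\lceil q/2\rceil$ or $s\le q-q_0+1$.
\item[(iii)] For every $t\ge22$ we have $\chi(\KG^3(3t+6,t)_{3\text{-stab}})=4$, whereas $R=5$.
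\end{enumerate}
In particular, the conjectures of Ziegler, of Alon, Drewnowski and {\L}uczak, and of Meunier are false.
\end{theorem}

\subsection{Summary of the results}

The table compares our results with their counterparts in~\cite{LTWY}.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\toprule
& \textbf{In \cite{LTWY}} & \textbf{Here}\\
\midrule
Order of the host & $n\ge n_0(r,t)$ & all $n$; topology-free for $n\ge L^C$\\
Degree margin & some $c(r,t)>0$ & $L^{-C\min\{r,t\}}$, and $\Theta_t(r^{1-t})$\\
Stable sets & $s\le cq$, $q\ge\gamma n$, $n$ large & $s\le\lceil q/2\rceil$, all $n$; false for $s=q=3$\\
Almost stable sets & not treated separately & all parameters\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Organization}

Section~\ref{sec:overview} outlines the arguments. Section~\ref{sec:structure} finds the structure of a potential counterexample to Theorem~\ref{thm:main}, and Section~\ref{sec:robust} proves the two robust theorems and Corollary~\ref{cor:order}. Section~\ref{sec:stable}, which can be read independently, treats stable sets. Section~\ref{sec:conclusion} lists what remains open.

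\section{Proof overview}\label{sec:overview}

\subsection{Weights, rigidity and switching}

We keep the plan of~\cite{LTWY}. Each colour receives a system of vertex weights, the weights are shown to be rigid, and absorption and switching then produce the exact matching. The first two steps need new proofs.

In place of dual weights on a regular partition, we give each vertex its \emph{influence} on the matching number of a random induced subhypergraph. The influences sum to little more than the matching number. A variance bound shows that they nearly cover all edges inside a random sample of polynomial size.

In place of compactness, we round the uniform vector on this sample to an almost integral point. The rounding proceeds along dyadic intervals, an idea familiar from algorithms for necklace splitting such as~\cite{AG}. It has only $L^{O(r)}$ possible outcomes, so only that many $t$-sets of the sample need to be edges of the host. This accounts for the exponent $\min\{r,t\}$.

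\subsection{Paths and cycles}

For a prime $p$, consider $p$ disjoint subsets of $[n]$ and score each by its largest almost $p$-stable subset. (Azarpendar and Jafari~\cite{AJ} use a score of this kind for transversals of a partition.) When the points are read from left to right, at least one of the $p$ sets is always able to use the next point. We deduce that the tuples of large total score form a highly connected poset, after which a standard equivariant argument applies.

On a cycle the pattern must close up. For $q=3$ this creates a parity obstruction, which yields the counterexample.

\section{Cover weights and rigidity}\label{sec:structure}

\subsection{Preliminaries}

Let $C$ be a sufficiently large absolute constant. Put $k=\min\{r,t\}$ and $\eps=L^{-C/30}$, and let $N$ be the power of two with $\eps^{-3}\le N<2\eps^{-3}$. We write $O_*(x)$ for a quantity of absolute value at most $L^Ax$, where $A$ is an absolute constant independent of $C$. Since $L\ge2$, every such quantity with $x=\sqrt\eps$ is as small as we need.

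Suppose that Theorem~\ref{thm:main} fails. Let $m=\lfloor(n+r-1)/L\rfloor$, and delete fewer than $L$ vertices so that exactly $Lm-r+1$ remain. This changes $n$ and $\binom{n-1}{t-1}$ by factors of at most $2$. We obtain a $t$-graph $\cG$ on an $n$-set $V$, with colour classes $\cG_1,\dots,\cG_r$, such that
\begin{equation}\label{eq:setup}
n=Lm-r+1\ge\tfrac12\eps^{-30},\qquad
\Delta(\overline\cG)\le2\eps^{30k}\binom{n-1}{t-1},\qquad
\nu(\cG_i)\le m-1 .
\end{equation}
In particular $1/m\le\eps$. For a function $w$ and a set $S$, write $w(S)=\sum_{v\in S}w(v)$.

\subsection{Step I: Weights from influences}

\begin{lemma}\label{lem:weights}
For every $t$-graph $\cF$ on $V$ there is $w:V\to[0,1]$ with $w(V)\le\nu(\cF)/(1-2\eps)$ such that a uniformly random $N$-subset of $V$ contains an edge $e$ with $w(e)<1-\eps$ with probability at most $4N^2/(\eps^2\sqrt n)$.
\end{lemma}

\begin{proof}
Put $f(U)=\nu(\cF[U])$, and let $U$ contain each vertex independently with probability $\rho$. Define
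\[
w(v)=\E\bigl[f(U\cup\{v\})-f(U\setminus\{v\})\bigr]\in[0,1].
\]
Then $\frac{d}{d\rho}\E f(U)=w(V)$. By the mean value theorem we may fix $\rho\in[\eps,1-\eps]$ with $w(V)\le\nu(\cF)/(1-2\eps)$.

Let $\xi_v$ be the indicator of $v\in U$, and put $\sigma^2=\rho(1-\rho)\ge\eps/2$. Expand
\[
f(U)=\sum_{T\subseteq V}a_T\prod_{v\in T}(\xi_v-\rho).
\]
We have $a_{\{v\}}=w(v)$. Changing one $\xi_v$ changes $f$ by at most one, so the Efron--Stein inequality gives $\sum_{T\ne\emptyset}a_T^2\sigma^{2|T|}=\operatorname{Var}f\le n$.

An edge $e$ extends every matching in $U\setminus e$. Hence
\[
1\le\E\bigl[f(U\cup e)-f(U\setminus e)\bigr]
=\sum_{\emptyset\ne T\subseteq e}a_T\bigl((1-\rho)^{|T|}-(-\rho)^{|T|}\bigr)
\le w(e)+\sum_{T\subseteq e,\,|T|\ge2}|a_T|.
\]
So if the random $N$-set $Q$ contains an edge of weight less than $1-\eps$, then $Z:=\sum_{T\subseteq Q,\,|T|\ge2}|a_T|$ exceeds $\eps$. By Cauchy--Schwarz, the average of $|a_T|$ over all $j$-sets $T$ is at most $\sigma^{-j}\sqrt n\binom nj^{-1/2}$. Also $\binom Nj^2/\binom nj\le(N^2/n)^j$ and $N/(\sigma\sqrt n)\le1/2$. Therefore
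\[
\E Z\le\sqrt n\sum_{j\ge2}\Bigl(\frac N{\sigma\sqrt n}\Bigr)^j\le\frac{4N^2}{\eps\sqrt n},
\]
and Markov's inequality finishes the proof.
\end{proof}

\subsection{Step II: Dyadic rounding and rigidity}

In the next two lemmas it is essential that the families $\cI$ and $\cT$ do not depend on the vectors.

\begin{lemma}\label{lem:round}
There is a family $\cI$ of at most $N^{4r}$ subsets of $[N]$ with the following property. For all $y_1,\dots,y_N\in\mathbb R^r$ and $\lambda\in(0,1)$, there is $x\in[0,1]^N$ with at most $r$ non-integral coordinates such that
\[
\sum_ux_uy_u=\lambda\sum_uy_u,\qquad\sum_ux_u\ge\lambda N,\qquad\{u:x_u=1\}\in\cI.
\]
\end{lemma}

\begin{proof}
We maintain at most $r$ \emph{active} dyadic intervals of equal length. On each of them $x$ is a constant in $(0,1)$, and elsewhere $x$ is integral. Initially $[N]$ is active and $x\equiv\lambda$.

In each round, bisect the active intervals and treat the values on the halves as variables in $[0,1]$. The $r$ equations which preserve $\sum_ux_uy_u$ define a non-empty polytope. Move to a vertex of it which maximizes $\sum_ux_u$. At most $r$ variables are non-integral at a vertex, and their intervals become the active ones.

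After $\log_2N$ rounds the active intervals are singletons. The set $\{u:x_u=1\}$ is determined by recording, in each round, which halves receive $0$, receive $1$, or stay active. There are at most $9^{r\log_2N}\le N^{4r}$ such records.
\end{proof}

Given non-negative vectors $y_u=(y_u^{(1)},\dots,y_u^{(r)})$, say that a set $e$ of indices is \emph{covered by $i$} if $y^{(i)}(e):=\sum_{u\in e}y_u^{(i)}\ge1-\eps$. Put $\theta=40\eps L^2$.

\begin{lemma}\label{lem:rigid}
There is a family $\cT\subseteq\binom{[N]}t$ with $|\cT|\le N^{8k}$ and the following property. Suppose that $y_1,\dots,y_N\in\mathbb R_{\ge0}^r$ satisfy $y^{(i)}([N])\le(1+4\eps)N/L$ for every $i$, and that each member of $\cT$ is covered by some $i$. Then there are positive integers $c_1,\dots,c_r$ with $\sum_ic_i\le L$ such that
\[
\max_ic_iy_u^{(i)}\ge1-\theta
\]
for all but at most $t-1$ indices $u$.
\end{lemma}

\begin{proof}
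For every $I\in\cI$, put into $\cT$ the set of the first $t$ elements of $I$, if $|I|\ge t$, and all $t$-sets $e$ with $|e\triangle I|\le2r+1$. Then $|\cT|\le\min\{N^{8r},N^t\}\le N^{8k}$.

Apply Lemma~\ref{lem:round} with $\lambda=(1-6\eps)L/N$. Let $I=\{u:x_u=1\}$ and $S=\{u:x_u>0\}$. Since $\sum_ux_uy_u^{(i)}<1-\eps$ for every $i$, no subset of $I$ is covered. Thus $|I|\le t-1$ and $|S|\le L$. But $\sum_ux_u\ge L-6\eps L$, so $|S|=L$, $|I|=t-1$, and $x_u\ge1-6\eps L$ on $S$. With $\zeta=13\eps L$, it follows that
\begin{equation}\label{eq:tight}
y^{(i)}(S)\le1-\eps+\zeta\qquad(i\in[r]).
\end{equation}
Moreover, for every index $u$, all $t$-subsets of $S\cup\{u\}$ belong to $\cT$ and so are covered.

Let $u_i\in S$ have the largest $i$th coordinate. The set $S\setminus\{u_i\}$ is not covered by $i$, as $(1-1/L)(1+\zeta)<1-\eps$. Hence $P=S\setminus\{u_1,\dots,u_r\}$ has no covered subset. This forces the $u_i$ to be distinct, and $|P|=t-1$. The $t$-set $P\cup\{u_i\}$ can only be covered by $i$, so $y^{(i)}(S)\ge1-\eps$.

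Put $S_i=\{u\in S:y_u^{(i)}>\zeta\}$ and $c_i=|S_i|$. Suppose that $u\in S_i\cap S_j$ with $i\ne j$. Remove from $S$ the index $u$ and all $u_h$ with $h\ne i,j$. At least $t$ indices remain, and by~\eqref{eq:tight} they form an uncovered set, a contradiction. So the $S_i$ are disjoint and $\sum_ic_i\le L$. Furthermore,
\[
c_iy^{(i)}_{u_i}\ge y^{(i)}(S_i)\ge1-\eps-L\zeta,
\]
and in particular $c_i\ge1$.

Finally let $u\notin P$, and let $i$ cover $P\cup\{u\}$. By~\eqref{eq:tight},
\[
y_u^{(i)}\ge1-\eps-y^{(i)}(P)\ge y_{u_i}^{(i)}-\zeta.
\]
Thus $c_iy_u^{(i)}\ge1-\eps-2L\zeta\ge1-\theta$.
\end{proof}

\subsection{Step III: Canonical profiles}

Given positive integers $c_j$ with sum $L$ and disjoint sets $A_1,\dots,A_r$, a \emph{base set} consists of $c_j-1$ vertices from each $A_j$. It has $t-1$ elements. An \emph{$i$-set} consists of a base set and one further vertex of $A_i$. These are the canonical profiles of~\cite{LTWY}.

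\begin{proposition}\label{prop:structure}
Under~\eqref{eq:setup}, there are positive integers $c_1,\dots,c_r$ with sum $L$ and disjoint sets $A_1,\dots,A_r\subseteq V$ with $|A_j|=(c_j+O_*(\eps))m$ such that the following hold.
\begin{enumerate}
\item[(i)] For each $i$, at most a $2\eps$-proportion of the $i$-sets are edges of a colour other than $i$.
\item[(ii)] $\Delta(\overline\cG)\le\eps M$, where $M$ is the number of base sets.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w_i$ be given by Lemma~\ref{lem:weights} for $\cG_i$. As $m-1\le n/L$, we have $w_i(V)\le(1+3\eps)n/L$. Call an edge $e\in\cG_i$ \emph{light} if $w_i(e)<1-\eps$. For each of the at most $2^L$ vectors $c$ of $r$ positive integers with sum at most $L$, put
\[
X_c=\{v\in V:\max_ic_iw_i(v)<1-\theta\}.
\]
Choose a uniformly random sequence $v_1,\dots,v_N$ of distinct vertices. Each of the following statements fails with probability at most $\eps$.
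\begin{enumerate}
\item[(a)] The sample contains no light edge.
\item[(b)] $\{v_u:u\in e\}$ is an edge of $\cG$ for every $e\in\cT$.
\item[(c)] $\sum_uw_i(v_u)\le(1+4\eps)N/L$ for every $i$.
\item[(d)] Every $X_c$ with $|X_c|\ge\eps n$ contains at least $t$ vertices of the sample.
\end{enumerate}
Indeed, the failure probabilities are at most
\[
\frac{4rN^2}{\eps^2\sqrt n},\qquad 2\eps^{30k}N^{8k},\qquad re^{-2\eps^2N/L^2},\qquad 2^Le^{-\eps^2N/2},
\]
respectively; the last two bounds are Hoeffding's inequality for sampling without replacement. Fix a sample satisfying (a)--(d). By (a)--(c), Lemma~\ref{lem:rigid} applies to $y_u^{(i)}=w_i(v_u)$. By (d), the resulting vector $c$ has $|X_c|<\eps n$.

Partition $V\setminus X_c$ into sets $A_j'$ with $w_j\ge(1-\theta)/c_j$ on $A'_j$. Then
\[
|A_j'|\le\frac{c_jw_j(V)}{1-\theta}\le(c_j+O_*(\eps))m,
\qquad
\sum_j|A'_j|=(L+O_*(\eps))m.
\]
Hence $\sum_jc_j=L$ and $|A_j'|=(c_j+O_*(\eps))m$. The non-negative function $z_j=w_j-\frac{1-\theta}{c_j}\mathbf 1_{A_j'}$ therefore has $z_j(V)=O_*(\eps)m$. Obtain $A_1,\dots,A_r$ by discarding the $O_*(\eps)m$ vertices at which some $z_j$ exceeds $1/(2L^2)$.

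If $e$ is an $i$-set and $j\ne i$, then
\[
w_j(e)\le1-\frac1{c_j}+\frac t{2L^2}\le1-\frac1{2L}<1-\eps.
\]
So an $i$-set which is an edge of another colour is light. With probability at least $1/2$, a random $N$-set has at least $L$ vertices in every $A_j$. Conditional on this event, a uniformly random $i$-set inside it is, by symmetry, uniform among all $i$-sets. Since (a) fails with probability at most $\eps$, this proves (i).

For (ii), put
\[
\pi=\frac{(t-1)!}{L^{t-1}}\prod_j\frac{c_j^{c_j-1}}{(c_j-1)!}.
\]
Then $M=(1+O_*(\eps))\pi(Lm)^{t-1}/(t-1)!\ge\frac\pi2\binom{n-1}{t-1}$. The sequence $c_j^a/a!$ attains its maximum at $a=c_j-1$, so $\pi$ is a largest term in the multinomial expansion of $(\sum_jc_j/L)^{t-1}=1$. This expansion has $\binom{L-1}{r-1}\le L^k$ terms. Thus $\pi\ge L^{-k}$, and~\eqref{eq:setup} gives $\Delta(\overline\cG)\le4\eps^{30k}L^kM\le\eps M$.
\end{proof}

\section{The robust theorems}\label{sec:robust}

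\subsection{Absorption and switching}

The absorption count and the cyclic switching below come from~\cite{LTWY}. We switch randomly ordered blocks of $L$ vertices instead of edges, which avoids a loss exponential in $t$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume~\eqref{eq:setup} and apply Proposition~\ref{prop:structure}. Since $|A_j|\ge(c_j-1)m$, a uniformly random base set $P$ contains any given vertex with probability at most $1/m$.

Let $v$ be uniform in $A_i$ and independent of $P$. Conditional on $v\notin P$, the set $P\cup\{v\}$ is a uniform $i$-set. So it fails to be an edge of colour $i$ with probability at most $1/m+\eps+2\eps\le4\eps$. Let $V_i$ consist of those $v\in A_i$ for which this failure probability, over the choice of $P$, is at most $\sqrt\eps$. By Markov's inequality, $X=V\setminus\bigcup_iV_i$ has size $O_*(\sqrt\eps)m$.

Choose pairwise disjoint base sets $P_x$, for $x\in X$, which avoid $X$ and satisfy $P_x\cup\{x\}\in\cG$. This can be done greedily, as at each step a random base set is unsuitable with probability at most $t|X|/m+\eps<1$. Let $X_i$ be the set of $x$ for which this edge has colour $i$. Since
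\[
\sum_i(|V_i|+|X_i|)=Lm-r+1>\sum_i(c_im-1),
\]
we can fix $i$ with $|V_i|+|X_i|\ge c_im$. Keep the $|X_i|$ edges of colour $i$, remove their vertices, and put $h=m-|X_i|$. At least $c_ih$ vertices of $V_i$ remain.

For each $j$, turn the remainder of $V_j$ into a set $W_j$ of size exactly $c_jh$, by discarding vertices or adding dummy elements. No dummies are needed for $j=i$. We have $|W_j\triangle A_j|=O_*(\sqrt\eps)m$. A \emph{block} is a set with $c_j$ elements from each $W_j$, and it is \emph{good} if it contains an edge of colour $i$. A partition of $\bigcup_jW_j$ into $h$ good blocks would complete a matching of size $m$ in colour $i$, contradicting~\eqref{eq:setup}.

Take a partition into blocks with as few bad blocks as possible, and suppose that $B_0$ is bad. We form an array with rows and columns indexed by $\mathbb Z_L$, in which $c_j$ columns are reserved for $W_j$. Row $0$ lists $B_0$. Independently, each other row lists a uniformly random block of the partition, in a uniformly random order consistent with the columns. Every entry outside row $0$ is then uniform in its set $W_j$. With probability at least $1-L^2/h$ the rows list distinct blocks. In that case the $L$ cyclic diagonals are blocks which partition the same elements.

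Fix a diagonal. Select one of its positions reserved for $W_i$, taking the one in row $0$ if possible, and let $v$ be the entry there. Among its other positions outside row $0$, we can select $c_j-1$ reserved for $W_j$, for every $j$. These $t-1$ entries lie in different rows, so they are independent of one another and of $v$. The set they form is therefore within total variation distance $O_*(\sqrt\eps)$ of a uniform base set. As $v\in V_i$, the diagonal contains an edge of colour $i$ with probability $1-O_*(\sqrt\eps)$.

By a union bound, some outcome has distinct rows and $L$ good diagonals. Replacing the rows by the diagonals reduces the number of bad blocks, a contradiction.
\end{proof}

\subsection{All orders and all numbers of colours}

The first step below, which deletes vertices until no colour is concentrated at a vertex, resembles the reduction for Kneser graphs in~\cite{ABBCI}.

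\begin{proof}[Proof of Theorem~\ref{thm:all}]
Put $C'=14C$ and $m=m_1$. If $m<t^{C'}$, then $\cG$ is complete and Theorem~\ref{thm:AFL} applies. So assume that $m\ge t^{C'}$. In a counterexample, the numbers $\nu_i=\nu(\cG_i)$ satisfy
\begin{equation}\label{eq:counter}
\nu_i\le m-1\quad(i\in[r]),\qquad n\ge(t-1)m+1+\sum_i\nu_i.
\end{equation}
Among the coloured $t$-graphs satisfying~\eqref{eq:counter} and the bound on $\Delta(\overline\cG)$, choose one with $n$ least. Then the second inequality is an equality, and deleting a vertex decreases no $\nu_i$.

Thus every vertex $v$ is avoided by a maximum matching of $\cG_i$. All edges of $\cG_i$ through $v$ meet this matching, so $\Delta(\cG_i)\le t\nu_i\binom{n-2}{t-2}$. As $\cG_i$ has a vertex cover of size $t\nu_i$, we get $e(\cG_i)\le t^2\nu_i^2\binom{n-2}{t-2}$. On the other hand, $\binom{n-1}{t-1}\ge m^{t-1}\ge2\Delta(\overline\cG)$. Hence
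\[
\frac12\binom nt\le e(\cG)\le t^2(m-1)(n-1)\binom{n-2}{t-2},
\]
which gives $n\le2t^4m$.

Partition the colours into as few groups as possible, say $r'$, so that the $\nu_i$ in each group sum to at most $m-1$. All groups but one have sum at least $m/2$. So $r'\le4t^4+1$ and $L':=t+r'-1\le t^7$. Regard each group as a single colour, and give a group with sum $\mu$ a set of $m-1-\mu$ new vertices. Make every $t$-set containing a new vertex an edge, coloured by the group of one of its new vertices.

The resulting $t$-graph $\cG'$ has $n'=L'm-r'+1\ge m\ge(L')^C$ vertices and no monochromatic matching of size $m$. Moreover,
\[
\Delta(\overline{\cG'})=\Delta(\overline\cG)\le t^{-14C(t-1)}m^{t-1}\le(L')^{-Ct}\binom{n'-1}{t-1}.
\]
This contradicts Theorem~\ref{thm:main}.
\end{proof}

\subsection{The order of the best constant}

We insert a space barrier into one of the threshold colourings discussed in~\cite{GGMS,KLY}.

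\begin{proposition}\label{prop:construction}
Let $b_1,\dots,b_r$ be positive integers with sum $L-1$, and let $m\ge1$. There is an $r$-edge-coloured $t$-graph $\cG$ on $Lm-r+1$ vertices which has no monochromatic matching of size $m$ and satisfies
\[
\Delta(\overline\cG)=\binom{b_1m}{b_1}\prod_{j\ge2}\binom{b_jm-1}{b_j-1}.
\]
Consequently,
\begin{equation}\label{eq:upper}
c^*(r,t)\le\frac{(t-1)!}{L^{t-1}}\prod_{j=1}^r\frac{b_j^{b_j}}{b_j!}.
\end{equation}
\end{proposition}

\begin{proof}
Take disjoint sets $D,B_1,\dots,B_r$ with $|D|=m-1$, $|B_1|=b_1m+1$ and $|B_j|=b_jm-1$ for $j\ge2$. The non-edges are the $t$-sets with $b_1+1$ vertices in $B_1$ and $b_j-1$ vertices in each $B_j$, $j\ge2$. The vertices of $B_1$ lie in the most non-edges, which gives the stated degree.

Give an edge a colour $j\ge2$ if it has at least $b_j$ vertices in $B_j$, and colour $1$ if there is no such $j$. No colour $j\ge2$ has $m$ disjoint edges. An edge of colour $1$ has at least $b_1+1$ vertices in $B_1\cup D$, and it meets $D$ if it has exactly that many. Since $|B_1\cup D|=(b_1+1)m$, a matching of $m$ such edges would need $m$ vertices of $D$, which is impossible. Letting $m\to\infty$ gives~\eqref{eq:upper}.
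\end{proof}

For $r\ge t-1$, taking $b_1=1$ and all $b_j\in\{1,2\}$ gives $\Delta(\overline\cG)=m(2m-1)^{t-2}$.

\begin{proof}[Proof of Corollary~\ref{cor:order}]
Theorem~\ref{thm:all} and the last example give, for $r\ge t-1$,
\[
(t-1)!\,(t^{C'}L)^{1-t}\le c^*(r,t)\le(t-1)!\,2^{t-2}L^{1-t}.
\]
For fixed $r$, Theorem~\ref{thm:main} gives $c^*(r,t)\ge L^{-Cr}$. Taking the $b_j$ as equal as possible in~\eqref{eq:upper}, Stirling's formula gives $c^*(r,t)=O_r(t^{-(r-1)/2})$.
\end{proof}

\section{Stable Kneser hypergraphs}\label{sec:stable}

\subsection{A highly connected poset}

We identify a poset with its order complex. Being $(-1)$-connected means being non-empty, and being $\ell$-connected is no condition for $\ell\le-2$. We use three standard facts; see~\cite{Bjorner,Matousek}.
\begin{itemize}
\item If an order-preserving retraction $\phi$ of a poset satisfies $\phi\ge\mathrm{id}$ or $\phi\le\mathrm{id}$, then the poset deformation retracts onto its image.
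\item The union of two $\ell$-connected complexes with $(\ell-1)$-connected intersection is $\ell$-connected.
\item (Dold's theorem.) There is no equivariant map from a $d$-connected $\mathbb Z_p$-complex to a free $\mathbb Z_p$-complex of dimension at most $d$.
\end{itemize}

Fix a prime $p$. Let $\alpha(A)$ be the largest size of an almost $p$-stable subset of $A$.

\begin{lemma}\label{lem:connected}
For every integer $\kappa$, the $p$-tuples $(A_1,\dots,A_p)$ of pairwise disjoint subsets of $[n]$ with $\sum_j\alpha(A_j)\ge\kappa$, ordered by componentwise inclusion, form an $(n-\kappa-1)$-connected poset.
\end{lemma}

\begin{proof}
For $v\in[n+1]$, call $b\in\mathbb Z^p$ \emph{$v$-admissible} if its entries exceeding $v$ are distinct and at most $v+p-1$. Let $X(v,b,\kappa)$ be the poset of $p$-tuples of pairwise disjoint subsets of $\{v,\dots,n\}$ with
\[
\sum_j\alpha(A_j\cap[b_j,n])\ge\kappa.
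\]
We prove by downward induction on $v$ that this poset is $(n-v-\kappa)$-connected for all $\kappa$ and all $v$-admissible $b$. The lemma is the case $v=1$, $b=(1,\dots,1)$. For $v=n+1$ the poset is a point if $\kappa\le0$, and nothing is claimed if $\kappa\ge1$.

Let $v\le n$ and $\ell=n-v-\kappa$. By admissibility, $J=\{j:b_j\le v\}$ is non-empty. The tuples which do not use $v$ form $X_0=X(v+1,b,\kappa)$, which is $(\ell-1)$-connected by induction. Let $X_j$ consist of the tuples with $v\in A_j$, and put $Y_j=X_0\cup X_j$. The order complex of $X(v,b,\kappa)$ is the union of those of the $Y_j$, and any two of these meet in $X_0$.

If $j\notin J$, then $v$ contributes nothing to the score of $A_j$. Removing $v$ retracts $Y_j$ onto $X_0$, so $Y_j$ may be omitted without changing the homotopy type.

If $j\in J$, then adding $v$ to $A_j$ retracts $Y_j$ onto $X_j$. When $v\in A_j$, some largest almost $p$-stable subset of $A_j$ contains its least element $v$. Hence
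\[
\alpha(A_j\cap[b_j,n])=1+\alpha(A_j\cap[v+p,n]).
\]
So $X_j$ is isomorphic to $X(v+1,b',\kappa-1)$, where $b'$ is obtained from $b$ by changing $b_j$ to $v+p$. The vector $b'$ is $(v+1)$-admissible, and thus $Y_j$ is $\ell$-connected. Gluing the $Y_j$ with $j\in J$ along $X_0$, one at a time, completes the induction.
\end{proof}

\subsection{Almost stable sets}

The test map below is the usual one for Kneser hypergraphs, and the passage from primes to products is that of~\cite{AFL,ADL}.

\begin{proof}[Proof of Theorem~\ref{thm:path}]
We first prove the weaker bound
\begin{equation}\label{eq:weak}
q|A|\ge n-r(q-1).
\end{equation}
This is trivial for $q=1$. Let $q=p$ be prime, and let $X$ be the poset of Lemma~\ref{lem:connected} with $\kappa=n-r(p-1)$. The group $\mathbb Z_p$ acts on $X$ by shifting the parts. For $\mathbf A\in X$, let $J_i(\mathbf A)$ be the set of $j$ such that $A_j$ contains a member of $\cF_i$. Since $\nu(\cF_i)<p$, this is a proper subset of $[p]$.

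Suppose that for every $\mathbf A\in X$ some $J_i(\mathbf A)$ is non-empty. Let $W=\mathbb R^p/\mathbb R(1,\dots,1)$. Send $\mathbf A$ to the tuple of indicator vectors of $J_1(\mathbf A),\dots,J_r(\mathbf A)$ in $W^r$, and extend linearly to the order complex.

This map has no zero. Indeed, take a point in the relative interior of a simplex with largest vertex $\mathbf A$, and choose $i$ with $J_i(\mathbf A)\ne\emptyset$. The $i$th component of its image is positive on $J_i(\mathbf A)$ and zero elsewhere, so it is not constant. We obtain an equivariant map from $X$ to the unit sphere of $W^r$, which is a free $\mathbb Z_p$-space of dimension $r(p-1)-1$. As $X$ is $(r(p-1)-1)$-connected, this contradicts Dold's theorem.

So some $\mathbf A\in X$ has all $J_i(\mathbf A)$ empty. One of its parts has $\alpha(A_j)\ge\kappa/p$, which proves~\eqref{eq:weak} for primes.

Now let $q=q_1q_2$, where~\eqref{eq:weak} holds for both factors. Let $\cU_i$ be the family of sets containing $q_2$ disjoint members of $\cF_i$. Then $\nu(\cU_i)\le q_1-1$. So there is an almost $q_1$-stable set $A'$ with $q_1|A'|\ge n-r(q_1-1)$, inside which each $\cF_i$ has matching number at most $q_2-1$. Apply the statement for $q_2$ to the ordered set $A'$. The resulting set $A$ is almost $q$-stable in $[n]$, and
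\[
q|A|\ge q_1\bigl(|A'|-r(q_2-1)\bigr)\ge n-r(q-1).
\]

Finally, for each $i$ append $q-1-\nu(\cF_i)$ new points to the end of $[n]$, and add them to $\cF_i$ as singletons. The set given by~\eqref{eq:weak} avoids the new points and has the size claimed in the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:path}]
Put $h=\max\{q,s\}$. The classes of a proper $r$-colouring have matching number at most $q-1\le h-1$. Theorem~\ref{thm:path}, with $h$ in place of $q$, gives an almost $h$-stable set $A$ with $h|A|\ge n-r(q-1)$ which contains no coloured set. All $t$-subsets of $A$ are coloured, so $|A|\le t-1$. Hence $r\ge R$.

For the upper bound, cut off $R-1$ initial intervals of length $q-1$. Colour a set by the first of these intervals that it meets, and use colour $R$ if it meets none. At most $h(t-1)+q-1$ points lie outside the intervals. If $h=q$, they cannot contain $q$ disjoint $t$-sets. If $h=s$, every set of colour $R$ has its least element among the first $q-1$ of them. In both cases the colouring is proper.
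\end{proof}

\subsection{Stable sets on the cycle}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}\textup{(i)} and \textup{(ii)}]
Stable sets are almost stable, so $R$ colours suffice. Let $\cF_1,\dots,\cF_r$ be the classes of a proper colouring.

Every almost $q$-stable subset of $[n-q+1]$ is $s$-stable in $[n]$. Theorem~\ref{thm:path}, applied to this interval, therefore gives $n-(q-1)-r(q-1)\le q(t-1)$. Thus $r\ge R-1$, proving (i).

Suppose that $s\le\lceil q/2\rceil$, and list the points as $1,n,2,n-1,3,\dots$. Neighbours on the cycle are at most two places apart in this list. So a set which is almost $q$-stable in the list is $\lceil q/2\rceil$-stable on the cycle. Theorem~\ref{thm:path} now gives $n-r(q-1)\le q(t-1)$, that is, $r\ge R$.

Suppose instead that $s\le q-q_0+1$, and write $q=2^aq_0$. We may assume that $a\ge1$, as otherwise $s=1$. As in the product step above, there is an almost $q_0$-stable set $A$ with $q_0|A|\ge n-r(q_0-1)$, inside which each $\cF_i$ has matching number less than $2^a$. All cyclic gaps of $A$ except possibly one have length at least $q_0$. Hence a set which is $2^a$-stable in the cyclic order of $A$ has all its gaps in $[n]$ of length at least $(2^a-1)q_0+1\ge s$. Every such $t$-set is therefore coloured. The case $s=q=2^a$ of the conjecture, proved in~\cite{ADL}, gives $|A|\le2^a(t-1)+r(2^a-1)$; this bound is trivial if $|A|<2^at$. Consequently $n\le q(t-1)+r(q-1)$, and again $r\ge R$.
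\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}\textup{(iii)}]
Here $R=\lceil9/2\rceil=5$, so by (i) it is enough to find a proper $4$-colouring. Identify the ground set with $\mathbb Z_n$, where $n=3t+6\ge72$. Put
\[
D_j=\{12j,\,12j+3,\,12j+6,\,12j+9\}\quad(0\le j\le5),\qquad V_i=D_i\cup D_{i+3}\quad(0\le i\le2).
\]
Colour a $3$-stable $t$-set by the least $i\in\{0,1,2\}$ such that it has at least three points in $V_i$. Use colour $3$ if there is no such $i$. Since $|V_i|=8$, none of the colours $0,1,2$ has three disjoint sets.

Suppose that three disjoint sets have colour $3$. They leave exactly six points uncovered, which we call \emph{holes}, and at least two holes lie in each $V_i$. So each $V_i$ has exactly two holes, there are no other holes, and each of the three sets has exactly two points in each $V_i$.

If none of $v,v+1,v+2,v+3$ is a hole, then $v$ and $v+3$ belong to the same set, because three consecutive points must belong to three different sets. Therefore, in any arc without holes, all multiples of $3$ belong to one set, which we call the \emph{owner} of the arc. It follows that every $D_j$ contains a hole, since otherwise one set would contain all four of its points. Thus every $D_j$ contains exactly one hole.

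For $j\in\mathbb Z_6$, let $I_j$ be the open arc from the hole in $D_j$ to the hole in $D_{j+1}$. The other three points of $D_j$ lie in $I_{j-1}\cup I_j$, and they do not all belong to one set. Hence every arc has an owner, and consecutive arcs have different owners.

Each arc meets at most two of $V_0,V_1,V_2$, so each of the three sets owns at least two arcs, and hence exactly two. These two arcs are not consecutive. Nor are they opposite, since $I_j\cup I_{j+3}$ misses one of the $V_i$. Their indices therefore have the same parity. This splits the three arcs $I_0,I_2,I_4$ into pairs, which is impossible.
\end{proof}

\section{Concluding remarks and further directions}\label{sec:conclusion}

\subsection{The exact threshold}

Our upper and lower bounds on $c^*(r,t)$ do not coincide. For instance, when $r=t$ they are $e^{-\Theta(t)}$ and $e^{-O(t\log t)}$.

\begin{problem}
Does equality hold in~\eqref{eq:upper} when the $b_j$ are as equal as possible?
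\end{problem}

For $r=1$ this is the asymptotic vertex-degree threshold for perfect matchings, which follows from the recent proofs of Feige's conjecture; see~\cite{MS}. The general case seems to call for a version of Feige's inequality for random vectors.

\subsection{Stable sets}

The counterexample uses both $s=q$ and $q\mid n$. We do not know whether Meunier's formula holds for every $s<q$, and Theorem~\ref{thm:cycle} does not address $s>q$. For $s=q$, the natural remaining question is the following.

\begin{problem}
Are the powers of two the only $q$ for which $\chi(\KG^q(n,t)_{q\text{-stab}})=R$ for all $t$ and all $n\ge qt$?
\end{problem}

\end{document}
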